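\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sX}{\mathcal X}

\title{A Short Proof of the Existence Theorem for Generalised Diffusions
Consistent with Optimal Stopping Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a discount rate and a parameterised family of payoffs. Hobson and
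Klimmek characterised the functions of the parameter which are the optimal
stopping values of some generalised diffusion, started and reflected at
zero. Their proof quotes the description of hitting time transforms by the
unique solution of a differential equation.

We give a short, self-contained proof. Both implications come from one
identity, which follows from the expected value of Brownian local time and
Fubini's theorem. The payoff need only be continuous. We also show that
the theorem requires stopping to be allowed while the diffusion crosses a
gap in its state space, and we find the form it takes when this is
forbidden.

\smallskip
\noindent{\small{\em Keywords\/}: {\it inverse optimal stopping,
generalised diffusions, speed measure, local time}}
\end{abstract}

\section{Introduction}

Suppose that we may stop a diffusion whenever we choose, and then collect a
discounted payoff which depends on its position and on a parameter. In the
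forward problem we know the diffusion and seek the best expected payoff for
each parameter. In the inverse problem we know these values and ask whether
any diffusion produces them.

The inverse problem was studied for perpetual American options by Alfonsi
and Jourdain~\cite{AJ} and by Ekstr\"om and Hobson~\cite{EH}. For general
payoffs $G(x,\theta)$, Hobson and Klimmek~\cite[Theorem 5.1]{HK} showed
that a solution exists exactly when the values have the form
$\sup_x G(x,\theta)/\phi(x)$, with $\phi$ increasing, convex and equal to
$1$ at the origin. Their proof rests on a theorem quoted from \cite{RW,DM}:
the reciprocal of the Laplace transform of the hitting times is the unique
increasing convex solution of $\frac12\frac{d^2f}{dm\,dx}=\rho f$ under
suitable boundary conditions. That theorem is used three times, to obtain
convexity, to supply a supermartingale, and to identify the diffusion
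constructed from $\phi$. The extension to running rewards by
Klimmek~\cite{K} quotes the same theory.

In this article we do without it. We write the equation as an expansion of
$\phi$ in the functions $(x-z)^+$. The mean of $(B-z)^+$, for a stopped
Brownian motion $B$, is half an expected local time. Integrating over $z$
and killing $B$ at an exponential time makes two terms cancel, and what is
left solves the stopping problem. The calculation applies to \emph{any}
solution $\phi$, so we need no uniqueness theorem. Nor do we use the
generator, the Markov property, a classification of boundaries or
generalised convexity. The only input from stochastic calculus is Tanaka's
martingale, which may be taken as the definition of local time.

The ingredients have a history. The integral equation and its solution by
iteration belong to the theory of strings~\cite{DM}, and the formula for
the speed measure is that of \cite{EH,HK}. Bounding the payoff by a
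multiple of $\phi$ is the method of Beibel and Lerche~\cite{BL}, also used
in \cite{EH,HK}. The identity in Lemma~\ref{l:identity} is classical, and
is usually derived from the Markov property or from the It\^o--Tanaka
formula and stochastic integration by parts; see Pitman and Yor~\cite{PY}
for the martingale approach. \c{C}etin~\cite{C} links such martingales to
integral equations for regular diffusions. Exponential times and expected
local times are used for a different inverse problem in \cite{CHO,CK}. Our
contribution is the reduction of the existence theorem to one elementary
calculation, together with the treatment of gaps in Section~\ref{s:gaps}.

\section{The Forward and Inverse Problems}
\label{s:setup}

Let $B$ be a Brownian motion started at $0$, in a filtration $(\sF_u)$
satisfying the usual conditions. Write $T_x$ for its first hitting time of
$x$, with $T_\infty=\infty$, and $L^z_u$ for its jointly continuous local
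time. We quote only the following facts \cite[Chapter VI]{RY}, for
$z\geq0$.
\begin{itemize}
\item[(L1)] $2(B_u-z)^+-L^z_u$ is a martingale started at $0$.
\item[(L2)] $u\mapsto L^z_u$ is non-decreasing, and grows only when
$B_u=z$.
\item[(L3)] Almost surely $L^z_u>0$ for $u>T_z$, and $L^z_u\to\infty$ as
$u\to\infty$.
\end{itemize}
Throughout, $0\cdot\infty=0$.

A \emph{speed measure} with endpoint $\xi\in[0,\infty]$ is a Borel measure
$m$ on $[0,\infty)$ which is finite on compact subsets of $[0,\xi)$ and
whose support $E$ contains $0$. If $\xi<\infty$, it has an infinite atom at
$\xi$ and no mass beyond. Set
\[
\Gamma_u=\int L^z_u\,m(dz),\qquad A_t=\inf\{u:\Gamma_u>t\},\qquad
X_t=B_{A_t}.
\]
By monotone convergence $\Gamma$ is left-continuous, so
\begin{equation}\label{e:inverse}
\{A_t<u\}=\{\Gamma_u>t\},
\end{equation}
and $A_t$ is a stopping time. By (L3), $A_t$ is finite and $A_t\leq T_\xi$.
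These processes $X$ form the class $\sX_0$ of generalised diffusions in
natural scale, started and reflected at $0$, and absorbed if they reach
$\xi$.

Fix $\rho>0$, a parameter set $\Theta$, and payoffs
$G(x,\theta)\in[0,\infty)$ which are continuous in $x\geq0$. Functions of
$x\geq0$ are extended to $x<0$ by their value at $0$. When $B$ has run for
time $u$, the clock of $X$ shows $\Gamma_u$. The problem value is
\begin{equation}\label{e:value}
V_X(\theta)=\sup_{\sigma}\E\big[e^{-\rho\Gamma_\sigma}G(B_\sigma,\theta)\big],
\end{equation}
where the supremum is over finite stopping times $\sigma\leq T_\xi$.

If $E$ has no gaps, (\ref{e:value}) equals
$\sup_\tau\E[e^{-\rho\tau}G(X_\tau,\theta)]$, the expression written in
\cite{HK}. A gap is crossed in zero time, and (\ref{e:value}) permits
stopping during the crossing. This convention is implicit in \cite{HK},
where the hitting time transform is positive across gaps and the payoff is
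maximised over all levels. In Section~\ref{s:gaps} we solve the problem
without the convention too, and show that the theorem as stated is then
false.

Call $\phi:[0,\infty)\to[1,\infty]$ \emph{admissible} if $\phi(0)=1$ and
$\phi$ is convex and increasing (strictly, where finite). The results,
Proposition~\ref{p:forward} and Theorem~\ref{t:main}, are as follows.

\smallskip
\noindent{\bf Forward Problem:} For each $X\in\sX_0$ there is an admissible
$\phi$ with
\begin{equation}\label{e:dual}
V_X(\theta)=\sup_{x\geq0}\frac{G(x,\theta)}{\phi(x)},\qquad\theta\in\Theta.
\end{equation}

\noindent{\bf Inverse Problem:} For each admissible $\phi$ there is an
$X\in\sX_0$ for which (\ref{e:dual}) holds.

\section{Eigenfunctions and Expected Local Times}

\begin{definition}
An \emph{eigenfunction} of a speed measure $m$ is a function
$\phi:\R\to[1,\infty]$, finite on $(-\infty,\xi)$, such that
\begin{equation}\label{e:eigen}
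\phi(x)=1+2\rho\int(x-z)^+\phi(z)\,m(dz),\qquad x\in\R.
\end{equation}
\end{definition}

The right-hand side shows that an eigenfunction is convex, left-continuous,
equal to $1$ for $x\leq0$ and infinite for $x>\xi$. Since $0\in E$, it is
admissible.

\begin{lemma}\label{l:pair}
(i) Every speed measure has an eigenfunction.

(ii) Every left-continuous admissible $\phi$ is an eigenfunction of some
speed measure.
\end{lemma}

\begin{proof}
(i) Let $\phi_0=1$, and let $\phi_{n+1}$ be the right-hand side of
(\ref{e:eigen}) with $\phi_n$ in place of $\phi$. The sequence increases,
so its limit $\phi$ solves (\ref{e:eigen}). Fix $0<b<\xi$ and put
$c=2\rho\,m([0,b])$. Since $c(x-z)e^{cz}\leq e^{cx}-1$ for $0\leq z\leq x$,
induction gives $\phi_n(x)\leq e^{cx}$ on $[0,b]$. Hence $\phi$ is finite
below $\xi$.

(ii) Let $\xi=\sup\{x:\phi(x)<\infty\}$. On $(-\infty,\xi)$ the function
$\phi$ is finite and convex, and it equals $1$ for $x\leq0$. Its second
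derivative is therefore a measure $\phi''$ on $[0,\xi)$, and
$\phi(x)=1+\int(x-z)^+\phi''(dz)$ for $x<\xi$. Put
\[
m(dz)=\frac{\phi''(dz)}{2\rho\,\phi(z)}\quad\text{on }[0,\xi),
\]
and add an infinite atom at $\xi$ if $\xi<\infty$. Then (\ref{e:eigen})
holds below $\xi$ by construction, at $\xi$ by left-continuity, and above
$\xi$ because both sides are infinite. Finally $0\in E$, because $\phi>1$
on $(0,\infty)$.
\end{proof}

The next lemma is the identity from which both implications follow.

\begin{lemma}\label{l:identity}
Let $\phi$ be an eigenfunction of $m$, and let $b\geq0$ satisfy
$\phi(b)<\infty$. Then for every stopping time $\sigma\leq T_b$,
\[
\E\big[e^{-\rho\Gamma_\sigma}\phi(B_\sigma)\big]=1.
\]
\end{lemma}

\begin{proof}
Up to time $T_b$, the process $(B-z)^+$ is bounded, and $L^z$ vanishes for
$z\geq b$. Stopping (L1) at $\sigma\wedge n$ and letting $n\to\infty$ gives
$2\,\E(B_\sigma-z)^+=\E L^z_\sigma$. Integrate this against
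$\rho\,\phi(z)m(dz)$ over $[0,b)$. By (\ref{e:eigen}) and Fubini's theorem,
\[
\E\phi(B_\sigma)=1+\rho\,\E\int\phi(z)L^z_\sigma\,m(dz).
\]
The case $\sigma=T_b$ shows that $\Gamma_{T_b}<\infty$ almost surely, so
$\Gamma$ is continuous on $[0,T_b]$ by dominated convergence. By (L2) we
have $\phi(z)L^z_\sigma=\int_0^\sigma\phi(B_u)\,dL^z_u$, and therefore
\begin{equation}\label{e:mean}
\E\phi(B_\sigma)=1+\rho\,\E\int_0^\sigma\phi(B_u)\,d\Gamma_u.
\end{equation}

Now let $\eta$ be exponential with rate $\rho$, independent of
$\sF_\infty$, and put $\zeta=A_\eta$. By (\ref{e:inverse}),
$\Prob(\zeta\geq u\mid\sF_\infty)=e^{-\rho\Gamma_u}$. Thus on $[0,T_b)$ the
conditional law of $\zeta$ is $\rho e^{-\rho\Gamma_u}d\Gamma_u$. Write
\[
J=\E\int_0^\sigma\phi(B_u)\,\rho e^{-\rho\Gamma_u}\,d\Gamma_u\leq\phi(b).
\]
Equation (\ref{e:mean}) holds with $\sigma\wedge A_t$ in place of $\sigma$
for each $t$, and hence with $\sigma\wedge\zeta$. Splitting according to
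whether $\zeta\geq\sigma$ or $\zeta<\sigma$, its left-hand side is then
\[
\E\phi(B_{\sigma\wedge\zeta})
=\E\big[e^{-\rho\Gamma_\sigma}\phi(B_\sigma)\big]+J.
\]
Its right-hand side is
\[
1+\rho\,\E\int_0^\sigma\mathbf 1_{\{\zeta\geq u\}}\phi(B_u)\,d\Gamma_u=1+J.
\]
Since $J$ is finite, it cancels.
\end{proof}

\section{Application to the Forward Problem}

\begin{proposition}\label{p:forward}
If $\phi$ is an eigenfunction of the speed measure of $X$, then
(\ref{e:dual}) holds.
\end{proposition}

\begin{proof}
If $x\geq0$ and $\phi(x)<\infty$, Lemma~\ref{l:identity} with $\sigma=T_x$
gives
\begin{equation}\label{e:laplace}
\E\big[e^{-\rho\Gamma_{T_x}}\big]=1/\phi(x).
\end{equation}
So stopping at $T_x$ earns $G(x,\theta)/\phi(x)$, and $V_X(\theta)$ is at
least the supremum in (\ref{e:dual}).

For the other inequality, let $\sigma\leq T_\xi$ be a finite stopping time.
Choose $0\leq b_n\uparrow\xi$ with $\phi(b_n)<\infty$, and put
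$\sigma_n=\sigma\wedge T_{b_n}$. Then $\Gamma_{\sigma_n}\leq\Gamma_\sigma$,
and $\phi(B_{\sigma_n})\to\phi(B_\sigma)$ because $\phi$ is
left-continuous. Fatou's lemma and Lemma~\ref{l:identity} give
\begin{equation}\label{e:bound}
\E\big[e^{-\rho\Gamma_\sigma}\phi(B_\sigma)\big]\leq1.
\end{equation}
If $c$ exceeds the supremum in (\ref{e:dual}), then
$G(\cdot,\theta)\leq c\phi$. Hence $V_X(\theta)\leq c$ by (\ref{e:bound}).
\end{proof}

\section{Application to the Inverse Problem}

Let $V:\Theta\to[0,\infty]$ be given. In the notation of \cite{HK}, put
$v=\log V$, $g=\log G$ and
$\psi^g(\theta)=\sup_{x\geq0}\{g(x,\theta)-\psi(x)\}$. The equation
$(\log\phi)^g=v$ then says that $V(\theta)=\sup_xG(x,\theta)/\phi(x)$.

\begin{theorem}[{Hobson and Klimmek \cite[Theorem 5.1]{HK}}]\label{t:main}
A diffusion $X\in\sX_0$ with $V_X=V$ exists if and only if
$(\log\phi)^g=v$ on $\Theta$ for some increasing convex
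$\phi:[0,\infty)\to[1,\infty]$ with $\phi(0)=1$.
\end{theorem}

\begin{proof}
Given $X$, take $\phi$ from Lemma~\ref{l:pair}(i) and apply
Proposition~\ref{p:forward}.

Conversely, let $\phi$ be given. It can fail to be left-continuous only at
$\xi=\sup\{x:\phi(x)<\infty\}$. Since $G$ is continuous in $x$, replacing
$\phi(\xi)$ by $\phi(\xi-)$ does not change $\sup_xG(x,\theta)/\phi(x)$.
Now take $m$ from Lemma~\ref{l:pair}(ii) and apply
Proposition~\ref{p:forward}.
\end{proof}

We have not used the differentiability, monotonicity or single crossing
assumptions placed on $g$ in \cite{HK}. The sufficient condition announced
in \cite[Section 2]{HK} follows on taking $\phi=e^{v^g}$, where
$v^g(x)=\sup_\theta\{g(x,\theta)-v(\theta)\}$.

\begin{corollary}
If $v$ is $g$-convex, that is $(v^g)^g=v$, and $e^{v^g}$ is admissible,
then $V=V_X$ for some $X\in\sX_0$.
\end{corollary}

\begin{remark}
By (\ref{e:laplace}) a speed measure has only one eigenfunction, and by
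(\ref{e:eigen}) the eigenfunction determines the measure. So the
characterisation quoted in \cite{HK} is a by-product of the proof. The
further existence and uniqueness criteria of \cite[Section 5]{HK} concern
the deterministic equation $(\log\phi)^g=v$, and we do not revisit them.
\end{remark}

\begin{remark}
The definition of a speed measure in \cite{HK} includes a normalisation
which in our notation reads $\sup E=\xi$. By (\ref{e:eigen}) it fails
exactly when $\phi$ is finite and affine on some $[a,\infty)$. We have not
imposed it, because the theorem in \cite{HK} allows such $\phi$. If it is
imposed, the same proof gives the theorem with these $\phi$ excluded.
\end{remark}

\section{Further remarks: stopping in a gap}
\label{s:gaps}

This section is not needed for Theorem~\ref{t:main}. We now forbid stopping
during the crossing of a gap, so that the value becomes
\[
U_X(\theta)=\sup_\tau\E\big[e^{-\rho\tau}G(X_\tau,\theta)\big],
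\]
with $\tau$ ranging over the finite stopping times of $(\sF_{A_t})$.

\begin{proposition}\label{p:gaps}
If $\phi$ is the eigenfunction of the speed measure of $X$, then
\[
U_X(\theta)=\sup_{x\in E}\frac{G(x,\theta)}{\phi(x)}.
\]
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

By (\ref{e:eigen}), $E$ is the set $E_\phi$ of points of $[0,\xi]\cap\R$
which have no neighbourhood on which $\phi$ is finite and affine.
Lemma~\ref{l:pair} therefore solves the inverse problem for $U_X$ as well.

\begin{corollary}
A diffusion $X\in\sX_0$ with $U_X=V$ exists if and only if there is a
left-continuous admissible $\phi$ with
$V(\theta)=\sup_{x\in E_\phi}G(x,\theta)/\phi(x)$ on $\Theta$.
\end{corollary}

In particular $U_X=V_X$ when $E$ has no gaps. The values also agree when
$\sup E=\xi$ and $G$ is convex in $x$, as it is for options. Indeed $\phi$
is affine on each gap, so an inequality $G\leq c\phi$ at the two ends holds
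in between. In general, however, Theorem~\ref{t:main} fails with $U_X$ in
place of $V_X$, even under all the assumptions of \cite{HK}.

\begin{example}
Let $\Theta=(1,2)$, $g(x,\theta)=-\theta/(1+x)$ and
$v(\theta)=-1-\log\theta$. Then $g$ is smooth, $g_x>0$ and $g_{x\theta}>0$.
The function $g(x,\theta)-\log(1+x)$ has maximum $v(\theta)$, attained at
$x=\theta-1\in(0,1)$. Hence $(\log\phi)^g=v$ for the admissible function
$\phi(x)=1+x+((x-1)^+)^2$.

Suppose that $U_X=e^v$ for some $X$, with eigenfunction $\varphi$. Fix
$\theta\in\Theta$. The ratio $G(\cdot,\theta)/\varphi$ is upper
semicontinuous and tends to $0$ at infinity, so its supremum over $E$ is
attained at some $x$. By Proposition~\ref{p:gaps}, the line
\[
t\mapsto-\frac{t}{1+x}-\log\varphi(x)
\]
lies below $v$ on $\Theta$ and touches it at $\theta$. Equating slopes and
values gives $x=\theta-1$ and $\varphi(x)=1+x$. As $\theta$ was arbitrary,
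$(0,1)\subseteq E$ and $\varphi$ is affine on $(0,1)$. This contradicts
$E=E_\varphi$.
\end{example}

\appendix
\section{Proof of Proposition~\ref{p:gaps}}

The facts about the time change used here are standard (compare
\cite{EHJT}), and we include their proofs.

Let $\tau$ be a finite stopping time of $(\sF_{A_t})$ and put
$\sigma=A_\tau\leq T_\xi$. Since $A$ is right-continuous,
\[
\{\sigma<u\}=\bigcup_{q\in\mathbb Q_+}\{\tau<q\}\cap\{A_q<u\}\in\sF_u,
\]
so $\sigma$ is a stopping time. By (\ref{e:inverse}),
$\Gamma_\sigma\leq\tau<\Gamma_u$ for all $u>\sigma$. Thus $\Gamma$ grows
immediately after $\sigma$, and (L2) forces $X_\tau=B_\sigma$ to lie in the
closed set $E$. Moreover $\E[e^{-\rho\tau}\phi(X_\tau)]\leq1$ by
(\ref{e:bound}). If $c>\sup_{x\in E}G(x,\theta)/\phi(x)$, then
$G(\cdot,\theta)\leq c\phi$ on $E$, and so $U_X(\theta)\leq c$.

Conversely, let $x\in E$ with $\phi(x)<\infty$, and put
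$\tau=\Gamma_{T_x}$. This is finite, by the proof of
Lemma~\ref{l:identity}. It is a stopping time of $(\sF_{A_t})$, because
$\{\tau\leq t\}=\{T_x\leq A_t\}$ by (\ref{e:inverse}). For $u>T_x$, (L3)
and continuity in $z$ give $L^z_u>L^z_{T_x}$ on a neighbourhood of $x$.
This neighbourhood has positive mass, so $\Gamma_u>\tau$. Hence
$A_\tau=T_x$ and $X_\tau=x$. By (\ref{e:laplace}), stopping at $\tau$ earns
$G(x,\theta)/\phi(x)$. \qed

\end{document}
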